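# Detecting topological phase transitions of a double kicked quantum rotor within a single driving period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a measurement of the winding numbers of the spin-1/2 double kicked quantum rotor that needs only one driving period per run. The usual time average is replaced by a weighted sum over multiples of the kick strengths. Microwave phase noise then merely rescales the result, for every noise amplitude below the sharp limit π. The error falls exponentially with the largest multiple, at a rate that is optimal among linear protocols in the limit of small gaps. In a variant with two microwave pulses, an arbitrary quasimomentum distribution also enters only as a common visibility. We further show that transitions occur without light-shift compensation. All results are analytic.

## I. Introduction

Periodically driven systems can host topological phases with protected edge states at both quasienergies 0 and π [1,2]. The double kicked quantum rotor (DKQR) with spin 1/2, introduced by Zhou and Gong [3], is a simple example. Its winding numbers are controlled by two kick strengths and can be made arbitrarily large.

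We have in mind the apparatus of Ref. [4], in which a Bose-Einstein condensate with two hyperfine states is exposed to microwave (MW) pulses and to a pulsed standing wave. The model is

$$
\hat H=\frac{\hat p^2}{2}+K_1(\hat\theta)\sigma_x\sum_r\delta(t-2r\tau)+K_2(\hat\theta)\sigma_y\sum_r\delta\big(t-(2r+1)\tau\big),
\tag{1}
$$

$$
K_1=k_1\cos\theta+a_1,\qquad K_2=k_2\sin\theta+a_2,
\tag{2}
$$

at the resonance $\tau=4\pi$ and with $k_{1,2}>0$. The offsets $a_{1,2}$ describe whatever light shift remains after compensation. The momentum is $p=n+\beta$, with integer $n$ and conserved quasimomentum $\beta$.

Existing proposals extract the winding numbers from many consecutive periods [3,5,6], over which phase noise and quasimomentum errors accumulate. In this paper we obtain the same information from runs of a single period. These errors then act identically in all runs and can be factored out. Compared with the optimized protocol of Bolik *et al.* [6], the number of MW pulses per run drops from 22 to three or two, and the tolerable noise amplitude rises from $\pi/3$ to any value below $\pi$. The convergence becomes exponential instead of algebraic.

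## II. Previous theoretical proposals

The DKQR has two chirally symmetric time frames [1,3],

$$
\hat U_1=e^{-iK_1\sigma_x/2}e^{-iK_2\sigma_y}e^{-iK_1\sigma_x/2},\qquad
\hat U_2=e^{-iK_2\sigma_y/2}e^{-iK_1\sigma_x}e^{-iK_2\sigma_y/2}.
\tag{3}
$$

They can be written as $\cos E-i\,\mathbf d_{1,2}\cdot(\sigma_x,\sigma_y)$, with $\cos E=\cos K_1\cos K_2$ and

$$
\mathbf d_1=(\sin K_1\cos K_2,\ \sin K_2),\qquad \mathbf d_2=(\sin K_1,\ \cos K_1\sin K_2).
\tag{4}
$$

Let $\nu_{1,2}$ be the winding numbers of these vectors as $\theta$ runs over a period. The invariants of the two gaps are $(\nu_1\pm\nu_2)/2$. We discuss $\nu_2$ and indicate the changes needed for $\nu_1$.

In the laboratory all kicks are proportional to $\sigma_z$. Their axes are rotated by the MW pulses

$$
\hat M(\alpha,\chi)=\exp\!\big[\tfrac{i\alpha}{2}(\sigma_y\cos\chi-\sigma_x\sin\chi)\big].
\tag{5}
$$

The standard observable is the mean chiral displacement (MCD) [7,8], $C(t)=-\langle\hat n\sigma_z\rangle$ after $t$ applications of $\hat U_2$ to a state with $p=0$ and definite $\sigma_z$. Its time average $\bar C(t)$ tends to $\nu_2/2$ [3].

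Bolik *et al.* [6] reduced the sequence to $4t+2$ MW pulses. They modeled phase noise by adding to $\chi$ a random walk, with one independent step $\xi\in[-\phi,\phi]$, uniformly distributed, per pulse. Their simulations for $t=5$ show visible steps for $\phi\le\pi/3$ and for a quasimomentum width $\Delta_\beta=0.025$ (FWHM). For a related four-band model, Koyama *et al.* [9] later found that at this width the MCD no longer converges with growing duration. Motsch *et al.* [10] analyzed the effect of a finite momentum window.

We use the noise model of Ref. [6], and the contrast

$$
s=\overline{\cos\xi}=\frac{\sin\phi}{\phi}.
\tag{6}
$$

Two limitations of the periodic protocol are derived in App. A. Without noise, and for bands that are not flat, it converges slowly:

$$
\bar C(t)=\frac{\nu_2}{2}+\frac{\nu_2}{4t}+o(1/t).
\tag{7}
$$

With any noise $\phi>0$, its long-time limit is a real-analytic function of $(k_1,k_2)$. Longer runs therefore cannot produce exact plateaus or sharp steps.

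## III. Single-period sequence

### A. Winding numbers as lattice sums

The point $(x,y)=(K_1(\theta),K_2(\theta))$ runs counterclockwise around an ellipse with interior $\Omega$. As functions on the plane, both vectors in Eq. (4) vanish exactly at the lattice points $(j\pi,l\pi)$. Their Jacobians there are $(-1)^j$ and $(-1)^l$, respectively. A winding number is the sum of the indices of the enclosed zeros, so

$$
\nu_1=\sum_{(j\pi,l\pi)\in\Omega}(-1)^j,\qquad
\nu_2=\sum_{(j\pi,l\pi)\in\Omega}(-1)^l .
\tag{8}
$$

For $a_{1,2}=0$ this reproduces the phase boundaries and the invariants found in Ref. [3].

We say that the rotor has *margin* $g\in(0,\pi/2)$ if the ellipse enters none of the open squares of half-width $g$ centered on the lattice points. Every gapped rotor has a positive margin. The formula for $\cos E$ shows that the largest margin is comparable to the distance $\Delta$ of the spectrum from 0 and π, with $g\le\Delta$ and $\sin\Delta\le\sqrt2\sin g$.

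### B. Sequence and signal

Start from plane waves with $\sigma_z=+1$ and apply

$$
\begin{aligned}
\hat W_\pm&=e^{\mp iu\sigma_z}\hat M(-\tfrac\pi2,\tfrac\pi2)\,e^{-iv\sigma_z}\hat M(\tfrac\pi2,\tfrac\pi2)\,e^{-iw\sigma_z}\hat M(\tfrac\pi2,0)\\
&=\hat M(\tfrac\pi2,0)\,e^{\mp iu\sigma_x}e^{-iv\sigma_y}e^{-iw\sigma_x},
\end{aligned}
\tag{9}
$$

with

$$
w=mK_1,\qquad v=\tfrac q2K_2,\qquad u=\lambda K_1 .
\tag{10}
$$

Here $m\ge0$ is an integer, $q>0$ is odd, and $\lambda>0$ is fixed. This is one DKQR period with rescaled kicks.

The kicks are separated by half a Talbot time, $2\pi$, and the lattice is displaced by $\pi$ after each interval. Any MW pulse shorter than this interval can be used. The sign of the last kick is chosen by a further displacement of $\pi$, since its offset plays no role.

The signal is $I_{mq}=(\langle\hat p\rangle_+-\langle\hat p\rangle_-)/2$, which requires no spin-resolved detection. The last kick converts a spatial modulation into a mean momentum, as in a resonant ratchet [11]. For $\beta=0$, App. B gives the exact noise average

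$$
I_{mq}=V\,\frac{\lambda q}{2\pi}\,G_{mq},\qquad
G_{mq}=\iint_\Omega\cos(2mx)\cos(qy)\,dx\,dy,
\tag{11}
$$

with visibility $V=s^2$. Explicitly,

$$
G_{mq}=2\pi k_1k_2\cos(2ma_1)\cos(qa_2)\frac{J_1(\rho)}{\rho},\qquad \rho^2=4m^2k_1^2+q^2k_2^2 .
\tag{12}
$$

The visibility does not depend on $m$, $q$, $k_1$ or $k_2$, so one calibration suffices.

These signals contain the entire MCD dynamics of the ideal rotor. In App. A we show that

$$
C(t)=\frac t\pi\iint_\Omega\frac{\sin 2tE}{\sin 2E}\,\cos^2x\,\cos y\;dx\,dy ,\qquad \cos E=\cos x\cos y .
\tag{13}
$$

The ratio of sines is a polynomial of degree $t-1$ in $\cos^2x\cos^2y$. Hence $C(t)$ is a fixed linear combination of the $G_{mq}$ with $m\le t$ and $q\le2t-1$. The noiseless time trace can thus be recovered exactly from noisy single-period data. We are also free to choose better weights than those supplied by the dynamics.

### C. Sum over kick strengths

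Counting lattice points through a Bessel series is classical [12]. To truncate the series efficiently we use the Dolph–Chebyshev window [13],

$$
h_L(x)=\frac1{Z_L}\,T_L\!\left(\frac{\cos x}{\cos g}\right),\qquad \int_{-\pi/2}^{\pi/2}h_L\,dx=1,
\tag{14}
$$

where $T_L$ is the Chebyshev polynomial. For even $L\geq2$, define $d_m$ and $e_q$ by

$$
h_L(x)=\sum_{m=0}^{L/2}d_m\cos2mx,\qquad h_{L-1}(y)=\sum_{q=1,3,\dots,L-1}e_q\cos qy ,
\tag{15}
$$

and form the weighted sum

$$
S=\frac{2\pi}{\lambda}\sum_{m,q}\frac{d_me_q}{q}\,I_{mq}.
\tag{16}
$$

The weights depend only on $L$, $\lambda$ and the chosen resolution $g$.

**Our main result is the following.** Put

$$
\gamma(g)=\operatorname{artanh}(\sin g)\ge g,\qquad \varepsilon=5L\,e^{-(L-1)\gamma(g)},\qquad R=\lceil 2k_1/\pi\rceil .
\tag{17}
$$

If $V\neq0$ and $\varepsilon\le1/3$, then for all kick strengths and offsets with margin $g$,

$$
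\boxed{\ \left|\frac SV-\nu_2\right|\le6R\,\varepsilon\ }
\tag{18}
$$

The proof is in App. C. To measure $\nu_1$, exchange $K_1$ and $K_2$ in Eq. (10), reverse the sign of $S$, and replace $k_1$ by $k_2$ in $R$.

As an example, take $k_1=\pi/2$ as in Ref. [6], and $a_{1,2}=0$. The choice $L=10$ makes the largest $w$ and $v$ no stronger than the kicks of each type accumulated in five periods. The margin $g=\pi/4$ holds for $0.29\pi\le k_2\le0.75\pi$, where $\nu_2=1$, and for $1.45\pi\le k_2\le1.75\pi$, where $\nu_2=-1$. On both intervals the sharper estimate of App. C gives

$$
|S/V-\nu_2|<0.023\qquad\text{for every }\phi<\pi .
\tag{19}
$$

For comparison, the leading bias of $2\bar C(5)$ in Eq. (7) has magnitude 0.1 even without noise.

### D. Optimal rate of convergence

Consider any protocol whose output is a fixed linear combination of expectation values. Suppose that each run contains at most $L$ half kicks $e^{\mp iK_1\sigma_z/2}$, and that the protocol is chosen without knowledge of $a_1$. This class includes every weighted time average of the MCD over at most $L/2$ periods.

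In App. D we show that, for $g+g^2<\pi/2$, each such protocol errs in $\nu_1$ by at least

$$
c_g\,L^{-1/2}\,e^{-L\gamma(g+g^2)}
\tag{20}
$$

for some rotor with margin $g$. Here $c_g>0$ depends only on $g$. Our measurement of $\nu_1$ belongs to this class, and $\gamma(g+g^2)/\gamma(g)\to1$ as $g\to0$. The exponent in Eq. (18) is therefore asymptotically optimal on approaching a transition.

## IV. Stability

### A. Phase noise

Since $s>0$ for all $\phi<\pi$, noise changes neither the positions nor the shapes of the steps in $S$. It only lowers their common height. The derivation holds for any symmetric distribution of independent phase steps with $\overline{\cos\xi}\ne0$.

The limit $\phi=\pi$ cannot be overcome. There each phase step is uniform on the circle and absorbs the offsets of all kicks between two MW pulses. The spin and momentum statistics of any sequence are then independent of $a_1$ and $a_2$. By Eq. (8), however, $a_1\to a_1+\pi$ reverses $\nu_1$, and $a_2\to a_2+\pi$ reverses $\nu_2$. No sequence can determine the invariants at $\phi=\pi$ unless the offsets are known beforehand.

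Below this limit the statistical cost is polynomial. Let $p_0$ be the initial rms momentum and choose $\lambda=L/2$. A standard error $\zeta$ in $S/V$ is reached with

$$
O\!\left(\left[\frac{\big(p_0+L(k_1+k_2)\big)\ln L}{V\zeta}\right]^2\right)
\tag{21}
$$

independent runs, even if only one atom is detected per run (App. C).

### B. Finite quasimomentum distributions

An atom with quasimomentum $\beta$ drifts by $b=2\pi\beta$ between two kicks. In Eq. (9) this shears the ellipse into $(K_1(\theta),K_2(\theta+b))$, in the same way for all $m$ and $q$. Suppose that the distribution is symmetric and confined to $|b|\le b_0<\pi/2$, and that all these ellipses have margin $g$. Then App. E gives

$$
\left|\frac S{s^2}-\nu_2\langle\cos2b\rangle_\beta\right|\le\big[6R+2k_1(L+1)\big]\varepsilon .
\tag{22}
$$

The plateaus thus remain flat up to exponentially small corrections.

The restriction on the distribution can be removed by merging the first two kicks:

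$$
\hat W'_\pm=e^{\mp iu\sigma_z}\hat M(\tfrac\pi2,0)\,e^{-iv\sigma_z}\hat M(\tfrac\pi2,\tfrac\pi2),\qquad v=\tfrac q2K_2+\kappa\, mK_1 .
\tag{23}
$$

The signal is averaged over $\kappa=\pm1$. The kick $v$ is a single standing-wave pulse of strength $\rho/2$, whose offset is set through the phase of the second MW pulse. Only two MW pulses remain.

For an *arbitrary* incoherent momentum distribution, let $c=\langle e^{2\pi i\beta}\rangle_\beta$ and take $u=\lambda K_1(\theta-\arg c)$. Then Eq. (11) holds exactly with

$$
V=s\,|c| ,
\tag{24}
$$

as shown in App. E. Equations (18), (19) and (21), and the reconstruction of $C(t)$, follow unchanged whenever $c\ne0$.

For a Gaussian distribution, $|c|=\exp[-\pi^2\Delta_\beta^2/(4\ln2)]$. This is 0.998 at $\Delta_\beta=0.025$ and still 0.80 at $\Delta_\beta=0.25$. With ten times the width and twice the noise amplitude reported in Ref. [6], one thus obtains the same steps at visibility $V\approx0.33$.

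If the peak intensity is limited, each kick in Eq. (23) can be split into $N$ equal pulses spaced by $2\pi$. For a symmetric distribution the result is again exact:

$$
S=s\,\big\langle\cos(Nb)\,Q(fk_1,fk_2)\big\rangle_\beta,\qquad f=\frac{\sin(Nb/2)}{N\sin(b/2)} .
\tag{25}
$$

Here $Q(k_1,k_2)$ is the value of $S/V$ at $\beta=0$, and $s$ is the contrast over the longer waiting time. Each atom sees an ellipse contracted about its center, with $1-f\le(N^2-1)b^2/24$. For $N=5$ and $|\beta|\le0.025$ the contraction is below 2.5%.

### C. Light-shift compensation

Without compensation $a_{1,2}=k_{1,2}$. For $k_1=\pi/2$ the region $\Omega$ then lies in the strip $0<x<\pi$ and contains no lattice point. This explains why no transitions appeared in the uncompensated scan of Ref. [6].

That null result is specific to $k_1\le\pi/2$. For $k_1=3\pi/4$, the point $(\pi,l\pi)$ is enclosed when

$$
\left|\frac{l\pi}{k_2}-1\right|<\frac{2\sqrt2}{3}.
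\tag{26}
$$

At $k_2\approx0.515\pi$, therefore, $(\nu_1,\nu_2)$ jumps from $(0,0)$ to $(-1,-1)$. Since Eq. (18) holds for all offsets, the sequence (9) detects this transition with no compensation at all.

The partial compensation of Ref. [6] corresponds to $a_1=0$ and $a_2=k_2-k_1$. For $k_1=\pi/2$, Eq. (8) places the transitions at $k_2=\pi/4+l\pi/2$, $l=0,1,\dots$. This accounts for the doubling of steps found there numerically.

## V. Conclusion

We have shown that the winding numbers of the DKQR follow from a weighted sum of mean momenta, each recorded after at most one driving period. In the two-pulse version, phase noise and the quasimomentum distribution reduce exactly to a single visibility factor. The error decreases exponentially, and both the noise threshold and the small-gap convergence rate are sharp in the senses stated above.

The price is a larger number of settings, 30 pairs $(m,q)$ for $L=10$, together with stronger kicks or trains of kicks. As in Ref. [6], we have assumed δ-like kicks and noninteracting atoms. Finite kick durations and a finite momentum window [10] are not covered by our bounds and will limit the usable $L$.

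## Appendix A: The periodic protocol

Write $\mathbf d_2=\sin E\,(\cos\Phi,\sin\Phi)$. Starting from $\sigma_z=+1$, the two spin amplitudes after $t$ periods are $\cos tE$ and $-ie^{i\Phi}\sin tE$. This gives the known formula [7,8]

$$
C(t)=\frac1{2\pi}\oint\sin^2(tE)\,d\Phi .
\tag{A1}
$$

Summing over time,

$$
\bar C(t)=\frac{\nu_2}2+\frac{\nu_2}{4t}-\frac1{8\pi t}\oint\frac{\sin[(2t+1)E]}{\sin E}\,d\Phi .
\tag{A2}
$$

For a gapped band that is not flat, $E(\theta)$ is analytic with finitely many critical points. The last integral then tends to zero by the Riemann–Lebesgue lemma, which proves Eq. (7).

The one-form in Eq. (A1) is smooth on the whole plane, because $\sin^2tE/\sin^2E$ is a polynomial in $\cos E$. The Jacobian of $\mathbf d_2$ gives

$$
\tfrac12\sin2E\;dE\wedge d\Phi=\cos^2x\cos y\;dx\wedge dy .
\tag{A3}
$$

Since $d(\sin^2tE\,d\Phi)=t\sin(2tE)\,dE\wedge d\Phi$, Stokes' theorem yields Eq. (13).

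We now include noise. With $Z(\chi)=e^{-i\chi\sigma_z/2}$,

$$
\hat M(\alpha,\chi+\chi')=Z(\chi')\hat M(\alpha,\chi)Z(-\chi').
\tag{A4}
$$

The random walk is therefore equivalent to inserting an independent rotation $Z(-\xi)$ between consecutive MW pulses. The rotations left at the two ends affect neither the initial state nor the measurement.

On average, a kick about the axis $i$ acts on the Bloch vector as a rotation times the matrix $D_i$, which multiplies the two transverse components by $s$ and commutes with that rotation. Adjacent MW pulses contribute a factor $D_z$. Two consecutive kicks thus contain the diagonal matrix $D_yD_zD_x$, and their joint map has norm at most $|s|<1$.

A kick $e^{-iF_r(\theta)\sigma_{i_r}}$ changes the momentum operator by $-F_r'\sigma_{i_r}$. Using $\{\sigma_i,\sigma_j\}=2\delta_{ij}$ and the initial condition $p=0$, we obtain

$$
C(t)=\sum_r\int_0^{2\pi}\frac{d\theta}{2\pi}\,F_r'(\theta)\,[\Lambda_r(\theta)]_{z\,i_r},
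\tag{A5}
$$

where $\Lambda_r$ is the averaged Bloch map from kick $r$ to the end.

Count the kicks backward from the end. The terms are then independent of $t$, apart from the initial half kick, and decay geometrically. They still do so in a thin complex neighborhood of real $(k_1,k_2)$, where the norm of each rotation is arbitrarily close to one. Hence $C(t)$ and $\bar C(t)$ converge to a real-analytic function. If this function is constant on one phase, it is constant everywhere.

## Appendix B: Signal of one period

Because $e^{-i\pi n^2}=e^{-i\pi n}$, free evolution over a time $2\pi$ is

$$
e^{-i\pi\hat p^2}=e^{-i\pi\beta^2}e^{-i(\pi+b)\hat n}.
\tag{B1}
$$

It commutes with the MW pulses and with $\hat p$, so all such factors can be moved to the end of the sequence and dropped. A kick given $r$ intervals after the first then has argument $\theta+r(\pi+b)$. The lattice displacements cancel $r\pi$, leaving $\theta+rb$.

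The remaining evolution is diagonal in $\theta$, and the density stays uniform. In the second line of Eq. (9), the first two kicks turn the Bloch vector $(0,0,1)$ into

$$
(\cos2w\sin2v,\ -\sin2w,\ \cos2w\cos2v).
\tag{B2}
$$

By Eq. (A4), noise replaces $2w$ by $2w-\xi$ and $2v$ by $2v-\xi'$, with independent $\xi$ and $\xi'$. The average of the first component is therefore $s^2\cos2w\sin2v$.

The last kick adds $\mp u'\sigma_x$ to the momentum. All earlier contributions cancel between the two signs, so

$$
I_{mq}=-\frac{\lambda s^2}{2\pi}\int_0^{2\pi}K_1'(\theta+2b)\cos[2mK_1(\theta)]\sin[qK_2(\theta+b)]\,d\theta .
\tag{B3}
$$

For $b=0$ the integral equals $\oint\cos(2mx)\sin(qy)\,dx=-qG_{mq}$ by Green's theorem. This proves Eq. (11). Equation (12) is the Fourier transform of a scaled and shifted disk.

When $K_1$ and $K_2$ are exchanged, the line integral is taken with respect to $dy$, which reverses the sign.

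## Appendix C: Error of the weighted sum

Equations (11), (15) and (16) give

$$
Q\equiv\frac SV=\iint_\Omega h_L(x)h_{L-1}(y)\,dx\,dy .
\tag{C1}
$$

Under a shift by $\pi$, $h_L$ is invariant and $h_{L-1}$ changes sign. Folding the plane onto the cell $|x|,|y|\le\pi/2$ gives

$$
Q=\iint_{\rm cell}h_L(x)h_{L-1}(y)\,\nu(x,y)\,dx\,dy,\qquad
\nu(x,y)=\sum_{(j\pi+x,\;l\pi+y)\in\Omega}(-1)^l .
\tag{C2}
$$

The margin condition implies $\nu(x,y)=\nu_2$ for $|x|,|y|<g$. Since $\Omega$ is convex, each column $j$ contributes an alternating sum over consecutive $l$, equal to 0 or $\pm1$. At most $R$ columns meet $\Omega$. Thus $|\nu(x,y)|\le R$ everywhere, and in particular $|\nu_2|\le R$.

Both windows are positive for $|x|<g$. For $g\le|x|\le\pi/2$ their numerators have modulus at most one. The absolute weight of each window in this outer range is therefore at most

$$
\eta=\frac{\pi-2g}{\min(Z_L,Z_{L-1})}.
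\tag{C3}
$$

The inner weight is at most $1+\eta$, and the total absolute weight at most $1+2\eta$. The product window consequently has absolute weight at most $\eta(1+2\eta)+(1+\eta)\eta$ outside the square $|x|,|y|<g$. As it integrates to one,

$$
|Q-\nu_2|\le2R\,(2\eta+3\eta^2).
\tag{C4}
$$

It remains to bound the normalization, and also to confirm its positivity. The trigonometric polynomial $T_L(\cos x/\cos g)$ has degree $L$. It attains its maximal modulus $\cosh L\gamma$ at $x=0$, because $\cosh\gamma=1/\cos g$. Bernstein's inequality bounds its second derivative by $L^2\cosh L\gamma$, so it is at least $(1-L^2x^2/2)\cosh L\gamma$. We use this for $|x|\le\sqrt2/L$, and the lower bound $-1$ on the rest of $[-\pi/2,\pi/2]$. For either parity of $L$ this gives

$$
Z_L\ge\frac{4\sqrt2}{3L}\cosh L\gamma-\pi .
\tag{C5}
$$

Put $Y=e^{(L-1)\gamma}/L$, so that $\varepsilon=5/Y$. The assumption $\varepsilon\le1/3$ means $Y\ge15$. Then $\min(Z_L,Z_{L-1})\ge0.94Y-\pi\ge0.73Y$, and

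$$
\eta\le\frac{\pi}{\min(Z_L,Z_{L-1})}\le\varepsilon\le\frac13 .
\tag{C6}
$$

Inserting this into Eq. (C4) proves Eq. (18).

For $g=\pi/4$ one has $T_9(\sqrt2)=985\sqrt2$ and $T_{10}(\sqrt2)=3363$. Equation (C5) gives $Z_9>287$ and $Z_{10}>629$, hence $\eta<0.0055$. With $R=1$, Eq. (C4) yields Eq. (19).

For the statistical error, note that $d_0=1/\pi$ and $|d_m|,|e_q|\le2(1+2\varepsilon)/\pi$. At $\lambda=L/2$ the absolute weights in Eq. (16) therefore sum to $O(\ln L)$. In each run, draw $(m,q)$ with probability proportional to its absolute weight, and draw the signs uniformly. The measured momentum, multiplied by the appropriate sign and the total weight, is then an unbiased estimate of $S$. A kick raises the rms momentum by at most its strength, so the final rms momentum is at most $p_0+L(k_1+k_2)$. Equation (21) follows.

## Appendix D: Lower bound on the error

We use the polynomial method [14] and the following theorem of Eremenko and Yuditskii [15]. For $0<a<1$, let $\mathcal E_n(a)$ be the least uniform error with which polynomials of degree at most $2n+1$ approximate $\operatorname{sgn}x$ on $[-1,-a]\cup[a,1]$. Then

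$$
\sqrt n\left(\frac{1+a}{1-a}\right)^{n}\mathcal E_n(a)
\tag{D1}
$$

converges to a positive limit.

Take $k_1=k_2=\pi/2$ and $a_2=0$. The ellipse is a circle that encloses exactly one lattice point whenever $\cos a_1\neq0$, and Eq. (8) gives $\nu_1=\operatorname{sgn}\cos a_1$.

Let $z$ be the distance of $a_1+\pi/2$ from $\pi\mathbb Z$, so that $|\cos a_1|=\sin z$. Suppose $z\ge g+g^2$. The squares around the exterior lattice points then lie outside the circle. The square around the enclosed point lies inside it, because

$$
(\pi/2-z+g)^2+g^2\le(\pi/2-g^2)^2+g^2\le\pi^2/4 .
\tag{D2}
$$

All these rotors therefore have margin $g$.

Each half kick depends on $a_1$ only through $e^{\mp ia_1\sigma_z/2}$. The output of the protocol is thus a trigonometric polynomial in $a_1$ of degree at most $L$. Its even part is a polynomial of degree at most $L$ in $\cos a_1$, and has no larger worst-case error. Applying the theorem with $a=\sin(g+g^2)$ gives Eq. (20).

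## Appendix E: Quasimomentum averages

**Three-pulse sequence.** Let $H(y)=\int_0^yh_{L-1}$. We insert

$$
K_1'(\theta+2b)=\cos2b\,K_1'(\theta)-k_1\sin2b\cos\theta
$$

into Eq. (B3) and sum with the weights (16). This gives

$$
\frac S{s^2}=\big\langle\cos2b\;Q_b+k_1\sin2b\;X_b\big\rangle_\beta,\qquad
X_b=\int_0^{2\pi}\cos\theta\;h_L(K_1(\theta))\,H(K_2(\theta+b))\,d\theta .
\tag{E1}
$$

Here $Q_b$ is the integral (C1) over the sheared ellipse. No lattice point is crossed for $|b|\le b_0$, so App. C gives $|Q_b-\nu_2|\le6R\varepsilon$. For a symmetric distribution, $X_b$ can be replaced by $(X_b-X_{-b})/2$.

From App. C we have $|H|\le(1+2\varepsilon)/2$ and $|h_L|\le(L+1)(1+2\varepsilon)/\pi$. Moreover, both windows are at most $\varepsilon/\pi$ in modulus at distances $\ge g$ from $\pi\mathbb Z$. For each $\theta$ there are two cases.

1. If $K_1(\theta)$ is at distance at least $g$ from $\pi\mathbb Z$, then $|h_L|\le\varepsilon/\pi$, and the two values of $H$ differ by at most $1+2\varepsilon$.
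2. Otherwise, the margin condition keeps $K_2(\theta+b')$ in a single interval $[l\pi+g,(l+1)\pi-g]$ for all $|b'|\le b_0$. The two values of $H$ then differ by at most $\varepsilon$.

In both cases the integrand of $X_b-X_{-b}$ is bounded by $|\cos\theta|(L+1)(1+2\varepsilon)\varepsilon/\pi$. Hence $|X_b-X_{-b}|/2\le2(L+1)\varepsilon$, which proves Eq. (22).

**Two-pulse sequence.** Equation (23) can be written as

$$
\hat W'_\pm=\hat M(\tfrac\pi2,0)\hat M(\tfrac\pi2,\tfrac\pi2)\,e^{\mp iu\sigma_x}e^{-iv\sigma_y}.
$$

Only one noise variable enters, and the last kick sees the averaged spin component $s\sin2v$. Averaging over $\kappa$ turns $\sin2v$ into $\cos(2mK_1)\sin(qK_2)$. Therefore

$$
I_{mq}=-\frac{\lambda s}{2\pi}\int_0^{2\pi}\big\langle K_1'(\theta+b-\arg c)\big\rangle_\beta\cos[2mK_1(\theta)]\sin[qK_2(\theta)]\,d\theta .
\tag{E2}
$$

Since $K_1'=-k_1\operatorname{Im}e^{i\theta}$, the average equals $|c|K_1'(\theta)$. This proves Eq. (24).

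**Pulse trains.** We use

$$
\frac1N\sum_{r=0}^{N-1}e^{i(\theta+rb)}=f\,e^{i[\theta+(N-1)b/2]} .
\tag{E3}
$$

Both kick amplitudes are thus multiplied by $f$, and the second train is displaced by $Nb$ relative to the first. On expanding $K_1'(\theta+Nb)$, the term with $\cos Nb$ gives Eq. (25). The term with $\sin Nb$ multiplies an even function of $b$ and averages to zero. Finally, $f$ is the mean of $\cos[(r-\frac{N-1}{2})b]$ over $r$, so $\cos x\ge1-x^2/2$ gives the stated bound on $1-f$.
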